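\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ov}{\overline}
\newcommand{\cu}{\ov{u}}
\newcommand{\cz}{\ov{z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Poly}{\operatorname{Poly}}
\newcommand{\pA}{\mathcal{A}}
\newcommand{\pB}{\mathcal{B}}
\newcommand{\pC}{\mathcal{C}}
\newcommand{\pJ}{\mathcal{J}}
\newcommand{\pR}{\mathcal{R}}
\newcommand{\pT}{\mathcal{T}}
\newcommand{\pZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\kon}{\hfill$\Box$\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{\bf Free spinors and braided Poincar\'{e} groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Zakrzewski's theorem on crossed products of a
quantum Lorentz group $H$ with its Minkowski space $V$. Only the
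commutation of $H$ with one free spinor has to be verified. The
involution and the relations of $V$ are then compatible with it
automatically, for every value of $q$. The braided Poincar\'{e} groups
with $|q|=1$ follow.
\end{abstract}

\section{Introduction}

The Lorentz part of a quantum Poincar\'{e} group always has $q=\pm 1$
\cite{PP}. Zakrzewski \cite{Z} showed that other values with $|q|=1$
become possible when the translations are braided. His construction rests
on Theorem~4.1 of \cite{Z}, which determines the crossed tensor products
of the algebra of a quantum Lorentz group $H$ with the algebra of its
Minkowski space $V$.

Two ways to this theorem are available. In \cite{Z} a twisting map is
defined on free algebras and tested on the relations of $H$ and on those
of $V$, by means of six braid moves. The relations of $V$ are first put in
an $R$-matrix form, which is different for real $q$ and for $|q|=1$.
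Alternatively, one can take the coquasitriangular structures on $H$ found
by Podle\'{s} \cite{Po}, which involves 24 matrix relations, and form the
braided tensor product of Majid \cite{Ma}.

Here we adjoin to $\Poly(H)$ a spinor $z$ whose components satisfy no
relations among themselves. This takes three small matrix identities. The
coordinates $x=z\cz$ then commute with $H$ in the required way, inside an
algebra which already has an involution. No further identity has to be
checked for the relations of $V$: the one we need holds because the matrix
in the cross relation is an intertwiner. No cases are distinguished, and
neither a universal $R$-matrix nor a Poincar\'{e}--Birkhoff--Witt theorem
is used.

The ingredients have a history. The closest work is Section~2 of
\cite{PP}, where the three identities appear, and where the cross
relations are classified at first order in $x$, in the vector
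representation. One of the identities is the computation behind the
Kauffman bracket \cite{Ka}. Our treatment of the relations of $V$ is a
matrix form of the fact that the braiding of a bicovariant bimodule is a
bimodule map \cite{Wor}. Relations given by a function of the braiding are
used in \cite{Ma1,cb}. Minkowski coordinates were written as bilinears in
spinors in \cite{CW}, and spinor bimodules occur in \cite{La}. Our
contribution is the reduction of the whole theorem to one criterion
(Proposition~\ref{crit}) and these three identities.

Section~2 fixes the notation and states the identities. Free spinors are
introduced in Section~3 and the theorem is proved in Section~4. In
Section~5 we deduce the braided group structure. The matrix computations
are collected in the Appendix.

\section{Lorentz group and Minkowski space}

Subscripts indicate positions (legs) in a tensor product, and repeated
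indices are summed. For a tensor $v$ with spinor indices and entries in a
$^*$-algebra, the {\em mirror image} $v^\sharp$ is obtained by starring
the entries, interchanging barred and unbarred indices, and reversing the
order of the legs. Thus $(v_1w_2)^\sharp=w^\sharp_1v^\sharp_2$, and
$(fg)^\sharp=f^\sharp g^\sharp$ if $f$ or $g$ is numerical.

We consider the same groups as \cite{Z}. Let $q\in\bC\setminus\{0,i,-i\}$,
\[
E=e_1\otimes e_2-q\,e_2\otimes e_1,\qquad
E'=e^2\otimes e^1-q^{-1}e^1\otimes e^2,\qquad
F=E^\sharp,\qquad F'=E'^{\,\sharp},
\]
\be\label{X}
X(e_A\otimes e_{\ov B})=t^{\delta_{AB}-\frac12}
\left(e_{\ov B}\otimes e_A+\varepsilon\,\delta_{A2}\delta_{B2}\,
e_{\ov 1}\otimes e_1\right),
\ee
where $t>0$, and either $\varepsilon=0$, or $\varepsilon=\pm1$ and $q=t$.
The matrices $(E^{AB})$ and $(E'_{AB})$ are inverse to each other, and
$d:=E'E=-(q+q^{-1})\neq0$. The map $X$ is invertible and $X^\sharp=X$.

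The $^*$-algebra $\pA=\Poly(H)$ is generated, as an algebra, by the
entries of $2\times2$ matrices $u$ and $\cu=u^\sharp$, with the relations
\be\label{rel}
\begin{gathered}
u_1u_2E=E,\qquad E'u_1u_2=E',\qquad
\cu_1\cu_2F=F,\qquad F'\cu_1\cu_2=F',\\
Xu_1\cu_2=\cu_1u_2X.
\end{gathered}
\ee
It has a counit $u,\cu\mapsto I$. By a {\em word} we mean a tensor
product of copies of $u$ and $\cu$ (possibly empty), for example
$h:=u_1\cu_2$. A numerical matrix $f$ is an {\em intertwiner} from $v$ to
$w$ if $fv=wf$. We quote one fact about $H$, the Clebsch--Gordan
decomposition of two spinors (\cite{WZ}, Propositions~4.1 and~4.2; see
also \cite{PP}, Section~2): the intertwiners from $u_1u_2$ to itself are
the matrices
\be\label{ab}
S=aI+bEE',\qquad a,b\in\bC .
\ee
As in \cite{Z}, it is needed only in the `only if' part of the theorem.

Consider the projections $\cP=d^{-1}EE'$, $\cP'=I-\cP$,
$\cQ=\cP^\sharp$, $\cQ'=I-\cQ$ and
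\[
P^{(-)}=X_{23}(\cP'\otimes\cQ+\cP\otimes\cQ')X_{23}^{-1}.
\]
Let $\pT$ be the free algebra on the four entries of $x=(x^{A\ov B})$,
with the involution given by $x^\sharp=x$. Let $\pR\subset\pT$ be the span
of the entries of $P^{(-)}x_{12}x_{34}$ and $\pJ$ the ideal generated by
$\pR$. Since $P^{(-)}$ equals its mirror image, $\pR^*=\pR$. The
$^*$-algebra of quantum Minkowski space is
\[
\pC=\Poly(V)=\pT/\pJ .
\]
In \cite{Z} this name is reserved for those $q$ for which $\pC$ has the
classical size. That question plays no role here, and we admit all $q$.

Put $M=q\cP'-q^{-1}\cP=qI+EE'$, so that $M^{-1}=q^{-1}I+EE'$. The
following proposition contains all the matrix identities that we verify
by calculation.

\begin{Prop}\label{ident}
{\rm (a)} Let $N$ be a finite-dimensional space and
$c\colon\bC^2\otimes N\to N\otimes\bC^2$ a linear map. If
$c_{12}c_{23}E_{12}=E_{23}$, then $E'_{23}c_{12}c_{23}=E'_{12}$. The same
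is true for $\ov{\bC^2}$, $F$, $F'$.

{\rm (b)} For every $S$ of the form {\rm(\ref{ab})},
\begin{eqnarray}
X_{12}X_{23}E_{12}&=&E_{23},\label{XXE}\\
X_{12}X_{23}S_{12}&=&S_{23}X_{12}X_{23}.\label{XXS}
\end{eqnarray}

{\rm (c)} Such an $S$ satisfies
\be\label{SSE}
S_{12}S_{23}E_{12}=E_{23}
\ee
if and only if $b=a^{-1}$ and $a^2=q^{\pm1}$, that is,
\be\label{S}
S=q^{-\frac12}M\qquad\mbox{or}\qquad S=q^{\frac12}M^{-1}
\ee
(with either choice of the square root).
\end{Prop}
The proof is in the Appendix.

\section{Free spinors}

Let $\Gamma$ be a free left $\pA$-module with a finite basis $y=(y^j)$.
We try to define a right action on $\Gamma$ by
\be\label{rule}
y_1v_2=c_v\,v_1y_2\qquad
(\mbox{i.e.}\;\;y^jv^B_D=(c_v)^{jB}_{Ck}\,v^C_D\,y^k)
\ee
for $v=u,\cu$, where $c_u$, $c_{\cu}$ are numerical matrices. For longer
words put $c_{vw}=(c_v\otimes I)(I\otimes c_w)$, and for the empty word
$c=I$. We say that an intertwiner $f$ from $v$ to $w$ {\em passes} if
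\[
(I\otimes f)\,c_v=c_w\,(f\otimes I).
\]

\begin{Prop}\label{crit}
Rule {\rm(\ref{rule})} makes $\Gamma$ an $\pA$-bimodule if and only if
$E$, $F$ and $X$ pass. In this case every intertwiner between words
passes.
\end{Prop}
{\em Proof.} The rule always defines a right action of the free algebra on
the entries of $u$ and $\cu$, commuting with the left action of $\pA$, and
(\ref{rule}) then holds for all words. If $fv=wf$ in $\pA$, the entries of
$fv-wf$, taken in the free algebra, act by
\[
y_1(fv-wf)_2=\left[(I\otimes f)\,c_v-c_w\,(f\otimes I)\right]v_1y_2 .
\]
Applying the counit to the coefficients of the $y^k$, we see that this
vanishes exactly when $f$ passes. So the action descends to $\pA$ if and
only if the five intertwiners in (\ref{rel}) pass, and $E'$, $F'$ can be
omitted by Proposition~\ref{ident}(a). If it descends, the left-hand side
vanishes for every intertwiner. \kon

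Now let $S$ be as in (\ref{S}) and put $L=(S^\sharp)^{-1}$, an intertwiner
from $\cu_1\cu_2$ to itself. Let $\pZ$ be the universal $^*$-algebra
generated by $\pA$ and a spinor $z=(z^A)$, with the relations
\be\label{z}
z_1u_2=S\,u_1z_2,\qquad z_1\cu_2=X^{-1}\cu_1z_2 .
\ee
Their mirror images, for $\cz=z^\sharp$, read
\be\label{cz}
\cz_1u_2=X\,u_1\cz_2,\qquad \cz_1\cu_2=L\,\cu_1\cz_2 .
\ee

\begin{Prop}\label{free}
The monomials in the four components of $z$ and $\cz$ form a basis of
$\pZ$ as a left $\pA$-module.
\end{Prop}
{\em Proof.} For the rules (\ref{z}) and (\ref{cz}), the conditions of
Proposition~\ref{crit} are
\[
\begin{array}{c|c|c}
 & z & \cz\\ \hline
E & S_{12}S_{23}E_{12}=E_{23} & X_{12}X_{23}E_{12}=E_{23}\\
F & X^{-1}_{12}X^{-1}_{23}F_{12}=F_{23} & L_{12}L_{23}F_{12}=F_{23}\\
X & X_{23}S_{12}X^{-1}_{23}=X^{-1}_{12}S_{23}X_{12} &
    X_{23}X_{12}L_{23}=L_{12}X_{23}X_{12}.
\end{array}
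\]
Up to moving invertible factors to the other side, these are (\ref{SSE}),
(\ref{XXE}), (\ref{XXS}) and their three mirror images. Hence the free
left module $\Gamma$ with basis $z,\cz$ is a bimodule. Its tensor algebra
over $\pA$ is generated by $\pA$, $z$, $\cz$ subject to (\ref{z}) and
(\ref{cz}), so it is $\pZ$. Finally, the $n$-th tensor power of $\Gamma$
over $\pA$ is the free left module on the monomials of length $n$. \kon

\section{Crossed product of $H$ and $V$}

A {\em crossed tensor product} of $\pA$ and $\pC$ is a $^*$-algebra
containing both as unital $^*$-subalgebras, such that multiplication maps
$\pA\otimes\pC$ bijectively onto it. It is determined by the twisting map
$s\colon\pC\otimes\pA\to\pA\otimes\pC$,
$s(\gamma\otimes\alpha)=\gamma\alpha$, and the axioms for $s$ in \cite{Z}
are an equivalent form of this definition.

\begin{Thm}[Zakrzewski]\label{Th}
Let $S$ be an invertible intertwiner from $u_1u_2$ to itself and
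$T=X_{23}S_{12}$. There is at most one crossed tensor product of
$\Poly(H)$ and $\Poly(V)$ in which
\be\label{cross}
x_{12}u_3=T\,u_1x_{23}.
\ee
It exists if and only if $S=q^{-\frac12}M$ or $S=q^{\frac12}M^{-1}$.
\end{Thm}
{\em Proof. Uniqueness.} Relation (\ref{cross}) and its mirror image
\be\label{cross2}
x_{12}\cu_3=(T^\sharp)^{-1}\,\cu_1x_{23}
\ee
move every $x$ to the right of every $u$ and $\cu$. This determines $s$.

{\em Necessity.} The entries of $x$ are linearly independent in $\pC$, so
in a crossed product they generate a free left $\pA$-module. It is a
bimodule by (\ref{cross}) and (\ref{cross2}). Hence $E$ passes:
$T_{123}T_{234}E_{12}=E_{34}$. By (\ref{XXE}) this can be written as
\[
X_{23}X_{34}\,S_{12}S_{23}E_{12}=X_{23}X_{34}\,E_{23},
\]
which gives (\ref{SSE}), and therefore (\ref{S}).

{\em Existence.} Let $S$ be as in (\ref{S}) and put
\[
x:=z_1\cz_2
\]
in $\pZ$. Then $x^\sharp=x$. Moving $u$ and $\cu$ through $\cz$ and then
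through $z$, we find that $x$ obeys (\ref{rule}) with
\[
c_u=X_{23}S_{12}=T,\qquad c_{\cu}=L_{23}X^{-1}_{12},\qquad
c_h=X_{23}(S\otimes L)X^{-1}_{23}=:\hat W .
\]
By Proposition~\ref{free}, the entries of $x$ generate a copy of $\pT$,
and $\pA\pT\cong\pA\otimes\pT$ is a $^*$-subalgebra of $\pZ$ in which
(\ref{cross}) holds. It remains to divide it by $\pR$.

First, $P^{(-)}$ is a polynomial in $\hat W$. Indeed,
$S=\lambda\cP'+\mu\cP$, where $\lambda=a$ and $\mu=a+bd$ are distinct and
non-zero. So the eigenvalues of $\hat W$ are
\be\label{eig}
\lambda/\ov\mu,\;\;\mu/\ov\lambda\quad\mbox{on the range of }P^{(-)},
\qquad
\lambda/\ov\lambda,\;\;\mu/\ov\mu\quad\mbox{on its kernel},
\ee
and since $\lambda\neq\mu$, the two pairs have no common member.

{}From now on a pair of spinor indices of $x$ or $h$ counts as one leg.
Let $v=u$ or $\cu$. Then
\[
x_1x_2v_3=Y\,v_1x_2x_3,\qquad Y:=(c_v)_{23}(c_v)_{12}.
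\]
The matrix $c_v$ is a product of intertwiners, so it is itself an
intertwiner, from $v_1h_2$ to $h_1v_2$. By Proposition~\ref{crit}, applied
to the bimodule with basis $x$, it passes. Written out, this says
\[
Y\,\hat W_{23}=\hat W_{12}\,Y .
\]
The same then holds with $P^{(-)}$ in place of $\hat W$, and
\[
(P^{(-)}x_1x_2)\,v_3=Y\,v_1\,(P^{(-)}x_2x_3).
\]
Thus $\pR\pA\subset\pA\pR$. As also $\pT\pA\subset\pA\pT$, the ideal
generated by $\pR$ in $\pA\pT$ is $\pA\pT\pR\pT=\pA\otimes\pJ$. It is a
$^*$-ideal because $\pR^*=\pR$. The quotient $\pA\otimes\pC$ is the
required crossed product. \kon

\section{Braided translations --- precisely for $|q|=1$}

We now recover the application made in \cite{Z}, by the computation given
there. Let $S=aI+a^{-1}EE'$ with $a^2=q^{\pm1}$, and let $\pB$ be the
crossed product of Theorem~\ref{Th}. The algebra defined by the relations
of $\pA$ and $\pC$ together with (\ref{cross}), (\ref{cross2}) is spanned
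by $\pA\pC$ and maps onto $\pB$, so it equals $\pB$. In particular, $\pB$
is graded by the degree in $x$.

For $\sigma\neq0$, let $\pB\otimes_\sigma\pB$ be the tensor product in
which $\beta'\beta=\sigma^{mn}\beta\beta'$ for $\beta$ of degree $m$ in
the first copy and $\beta'$ of degree $n$ in the second (primed) copy. For
$|\sigma|=1$ it is a $^*$-algebra.

\begin{Prop}
The formulas $\Delta u=uu'$, $\Delta\cu=\cu\,\cu'$, $\Delta x=x+hx'$
define a homomorphism $\pB\to\pB\otimes_\sigma\pB$ if and only if $|q|=1$
and $\sigma=a^{-2}$. It is then a coassociative $^*$-homomorphism.
\end{Prop}
{\em Proof.} Relations (\ref{rel}) are clearly preserved. So are the cross
relations, because $c_v$ is an intertwiner:
\[
\Delta x_1\,\Delta v_2
=c_v\,v_1v'_1x_2+h_1v_2\,c_v\,v'_1x'_2=c_v\,\Delta v_1\,\Delta x_2 .
\]
In $\Delta x_1\Delta x_2$, the terms $x_1x_2$ and $h_1h_2x'_1x'_2$ are
killed by the intertwiner $P^{(-)}$. The mixed terms have the components
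\[
x^jh^k_lx'^l+h^j_lx'^lx^k=(\hat W+\sigma I)^{jk}_{mn}\,h^m_lx^nx'^l .
\]
The sixteen elements $h^m_lx^nx'^l$ are linearly independent, as one sees
by applying the counit to $h$. So $\Delta$ exists exactly when
$P^{(-)}(\hat W+\sigma I)=0$. In (\ref{eig}) we have $\lambda=a$ and
$\mu=-a^{-3}$, so the condition is
$\sigma=a\ov a^{\,3}=a^{-3}\ov a^{\,-1}$, i.e.\ $|a|=1$ and
$\sigma=a^{-2}$.

Since $\Delta$ preserves the total degree, $\Delta\otimes{\rm id}$ and
${\rm id}\otimes\Delta$ are homomorphisms into the triple braided product.
Coassociativity and compatibility with $*$ can therefore be checked on
generators, where they are evident. \kon

For $S=q^{-\frac12}M$ the braiding is $x'^jx^k=q^{-1}x^kx'^j$. It is
trivial, so that $\pB$ describes an ordinary quantum group, only for
$q=1$.

\section{Appendix}

We prove the three parts of Proposition~\ref{ident}.

\subsection{From $E$ to $E'$}

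Write $c(e_B\otimes n)=\xi^A_Bn\otimes e_A$, so that $\xi=(\xi^A_B)$ is a
$2\times2$ matrix of operators on $N$. Let $\xi^T$ be its block transpose
and $J=(E^{AB})$, so that $J^{-1}=(E'_{AB})$. The two equalities in (a)
mean
\[
\xi J\xi^T=J\qquad\mbox{and}\qquad \xi^TJ^{-1}\xi=J^{-1}.
\]
They say that $J\xi^TJ^{-1}$ is a right, respectively left, inverse of
$\xi$. In finite dimension these are the same. The argument for $F$, $F'$
is identical.

\subsection{Identities for $X$}

For $c=X$, formula (\ref{X}) gives
\[
\xi=\begin{pmatrix}k&m\\0&k^{-1}\end{pmatrix},\qquad
k=\begin{pmatrix}t^{\frac12}&0\\0&t^{-\frac12}\end{pmatrix},\qquad
m=\begin{pmatrix}0&\varepsilon t^{\frac12}\\0&0\end{pmatrix},
\]
hence
\[
\xi J\xi^T=\begin{pmatrix}km-q\,mk&1\\-q&0\end{pmatrix}=J,
\]
because $km-q\,mk=(t-q)\,mk$ and either $m=0$ or $t=q$. This is
(\ref{XXE}). Together with (a) it yields
\[
X_{12}X_{23}E_{12}E'_{12}=E_{23}E'_{12}=E_{23}E'_{23}X_{12}X_{23},
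\]
and (\ref{XXS}) follows by linearity in $S$.

\subsection{Selection of $S$}

Since $(E^{AB})$ and $(E'_{AB})$ are mutually inverse,
$E'_{23}E_{12}=E'_{12}E_{23}=I$. Therefore
\[
S_{12}S_{23}E_{12}=S_{12}(aE_{12}+bE_{23})
=(a^2+abd+b^2)E_{12}+ab\,E_{23}.
\]
The maps $E_{12}$ and $E_{23}$ are linearly independent. So (\ref{SSE})
holds if and only if $ab=1$ and $a^2+a^{-2}=q+q^{-1}$, that is, $b=a^{-1}$
and $a^2=q^{\pm1}$.

\end{document}
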